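\documentclass[paper=letter,numbers=noendperiod,DIV=10]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\DeclareMathOperator{\MDA}{MDA}
\DeclareMathOperator{\GEV}{GEV}

\begin{document}
\begin{center}
  \sffamily
  {\bfseries\LARGE A Short Proof of the Extremal Types Theorem\\
   under Dependence\par}
  \bigskip
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

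\begin{abstract}
\noindent
Herrmann, Hofert and Ne\v{s}lehov\'a gave conditions on the copula diagonals
of an identically distributed sequence under which its normalized maxima can
only converge to a distorted generalized extreme value distribution. Short
proofs of both of their main theorems are presented. The key observation is
that one further variable barely changes the distribution of the maximum,
which forces the ratio of consecutive values of the rate function to tend to
one. This reduces the dependent case to the iid case in a few lines. The
proofs also show that three hypotheses can be deleted: regular variation of
the rate, strict monotonicity of the diagonals, and at least linear growth of
the rate in the converse statement.
\end{abstract}
\minisec{Keywords}
copula diagonal, distortion function, domain of attraction, extremal types
theorem, maxima
\minisec{MSC2010}
60G70, 62H05

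\section{Introduction}
Let $X_1,X_2,\ldots$ be possibly dependent random variables that share a
continuous distribution function $F$, and let $M_n=\max(X_1,\dots,X_n)$. The
extremal types problem asks which nondegenerate distribution functions $G$ can
occur in
\begin{align}\label{eq:central}
  \frac{M_n-d_n}{c_n}\overset{\mathrm d}{\longrightarrow}G
\end{align}
for constants $c_n>0$ and $d_n\in\IR$.

For iid variables, the answer is due to \citet{FT} and \citet{Gn}. Write
$F\in\MDA(H)$ if $H$ is a nondegenerate distribution function and there are
$c_k^*>0$ and $d_k^*\in\IR$ such that
\begin{align}\label{eq:mda}
  \lim_{k\to\infty}F^k(c_k^*x+d_k^*)=H(x)
\end{align}
at all continuity points of $H$. By the Fisher--Tippett--Gnedenko theorem,
such an $H$ is a generalized extreme value distribution, $H\in\GEV$ for short.
That is, for some $\xi,\mu\in\IR$ and $\sigma>0$,
\begin{align*}
  H(x)=H_{\xi,\mu,\sigma}(x)=\exp\bigl[-\{1+\xi(x-\mu)/\sigma\}^{-1/\xi}\bigr]
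  \quad\text{whenever } 1+\xi(x-\mu)/\sigma>0,
\end{align*}
which is read as $\exp\{-\e^{-(x-\mu)/\sigma}\}$ if $\xi=0$.

Most extensions to dependent variables assume a particular structure.
\citet{Be} treated exchangeable sequences, and \citet{Ba} and \citet{Wu}
sequences with Archimedean copulas. Stationary sequences under mixing
conditions are the subject of \citet{LLR}. Without stationarity, \citet{Ja}
studied when maxima behave like those of independent variables.

\citet{HHN}, henceforth HHN, proposed an approach that needs neither
exchangeability nor stationarity. The copula of $(X_1,\dots,X_n)$ is the joint
distribution function of the standard uniform variables $F(X_1),\dots,F(X_n)$,
and its \emph{diagonal} is
\begin{align*}
  \delta_n(v)=\Prob\{F(X_1)\le v,\dots,F(X_n)\le v\},\quad v\in[0,1].
\end{align*}
The events $\{X_i\le x\}$ and $\{F(X_i)\le F(x)\}$ differ by a null set, so
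$\Prob(M_n\le x)=\delta_n\{F(x)\}$. HHN assume that $\delta_n(u^{1/r_n})$ has a
limit $D(u)$ for some rate $r_n\to\infty$, and they establish two main results.
Their Theorem~2.2 transfers the iid limit $H$ to the limit $D\circ H$ for $M_n$
and includes a converse. Their Theorem~2.10 extends the
Fisher--Tippett--Gnedenko theorem: without assuming \eqref{eq:mda}, it shows
that $G$ in \eqref{eq:central} must equal $D\circ H$ for some $H\in\GEV$. We
know of no proofs of these results other than the original ones.

Our contribution is a shorter proof of both results under weaker hypotheses
(Theorems~\ref{thm:transfer} and~\ref{thm:types}). For the second, HHN compare
the sample sizes $n$ and $\ceil{tn}$ for all $t>0$, which takes a regular
variation condition on the rate and the convergence to types theorem. We
compare $n$ with $n+1$ instead. Whatever the dependence,
\begin{align}\label{eq:step}
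  0\le\delta_n(v)-\delta_{n+1}(v)\le\Prob\{F(X_{n+1})>v\}=1-v,
\end{align}
and this turns out to force $r_n/r_{n+1}\to1$. Every large integer is then
close in ratio to some $r_n$, and \eqref{eq:mda} follows.

The separate ingredients are known. Our only lemma is the standard fact that
monotone functions with a continuous limit converge continuously; see
\citet[Section~0.1]{Re}. HHN use the bound \eqref{eq:step} for another purpose
in the proof of their Proposition~3.10. That iid maxima along sample sizes with
consecutive ratios tending to one have no new limits is familiar from the
theory of max-semistable laws; see \citet{Gr} and \citet{TC}. What we add is
that the framework of HHN supplies this ratio condition automatically.

Section~\ref{sec:results} states the theorems, Section~\ref{sec:example} gives
a sequence that needs the weaker hypotheses, and Section~\ref{sec:conclusion}
concludes. The proofs are in Appendices~\ref{app:aux} and~\ref{app:main}, and
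Appendix~\ref{app:compare} compares them with the original ones. They use no
result of HHN. The one theorem they invoke is the iid theorem stated above,
which HHN invoke as well; Appendix~\ref{app:iid} recalls its proof.

\section{Weak limits of maxima of dependent sequences}\label{sec:results}
Throughout, $X_1,X_2,\ldots\sim F$ with $F$ continuous. We adopt the
terminology of HHN.

\begin{definition}
A \emph{rate} is a sequence $r=(r_n)$ of positive numbers, not necessarily
monotone. Its \emph{diagonal power distortion} is
$D_n^r(u)=\delta_n(u^{1/r_n})$, $u\in[0,1]$. A \emph{distortion function} is a
distribution function $D$ on $[0,1]$ with $D(0)=0$ and $D(1)=1$.
\end{definition}

Each $D_n^r$ is a distortion function. The first theorem relates the
convergence of $D_n^r$ to that of $M_n$ when the iid limit is known to exist.

\begin{theorem}\label{thm:transfer}
Suppose that \eqref{eq:mda} holds with $H\in\GEV$, and let $r_n\to\infty$.
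\begin{enumerate}
\item If $D_n^r$ converges pointwise on $[0,1]$ to a continuous function $D$,
  then $D$ is a distortion function and, for every $x\in\IR$,
  \begin{align}\label{eq:transfer}
    \lim_{n\to\infty}
    \Prob\bigl(M_n\le c^*_{\ceil{r_n}}x+d^*_{\ceil{r_n}}\bigr)=D\{H(x)\}.
  \end{align}
\item If $D$ is a distortion function and \eqref{eq:transfer} holds at all
  continuity points of $D\circ H$, then $D_n^r(u)\to D(u)$ for $u\in\{0,1\}$
  and at every continuity point $u\in(0,1)$ of $D$.
\end{enumerate}
\end{theorem}

\begin{remark}
This is Theorem~2.2 of HHN, except that their part~(ii) requires
$1/r_n=O(1/n)$, which is stronger than $r_n\to\infty$. The convention $D(0)=0$
in part~(ii), on which their proof also relies, enters only through the claim
at $u=0$. It is necessary for that claim because $D_n^r(0)=0$.
\end{remark}

The second theorem makes no assumption on the tail of $F$.

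\begin{theorem}\label{thm:types}
Suppose that $r_n\to\infty$ and that $D_n^r$ converges pointwise to a
continuous, strictly increasing bijection $D\colon[0,1]\to[0,1]$. If
\eqref{eq:central} holds with a nondegenerate $G$, then $G=D\circ H$ for some
$H\in\GEV$. Moreover, $F\in\MDA(H)$.
\end{theorem}

\begin{remark}
Theorem~2.10 of HHN assumes in addition that every $\delta_n$ is strictly
increasing and that
\begin{align}\label{eq:rv}
  \lim_{n\to\infty}r_{\ceil{tn}}/r_n=\lambda(t),\quad t>0,
  \quad\text{for a bijection }\lambda\colon(0,\infty)\to(0,\infty).
\end{align}
That $F$ lies in an iid domain of attraction is noted in their Remark~2.11 for
the case where $n/r_n$ has a finite positive limit.
\end{remark}

Theorem~\ref{thm:transfer}~(i) and Theorem~\ref{thm:types} are the two
directions of the following equivalence.

\begin{corollary}
Let $r$ and $D$ be as in Theorem~\ref{thm:types}. Then $M_n$ has a
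nondegenerate limit under some affine normalization if and only if
$F\in\MDA(H)$ for some $H\in\GEV$.
\end{corollary}

\section{A sequence with a slowly varying rate}\label{sec:example}
Condition \eqref{eq:rv} does not follow from the hypotheses of
Theorem~\ref{thm:types}, even after a change of rate. To see this, we repeat
the terms of the usual frailty construction of a Clayton sequence.

\begin{example}
Let $V,E_1,E_2,\ldots$ be iid unit exponential, $k_n=\ceil{\log_2(n+1)}$ and
$X_i=F^{-1}\{V/(V+E_{k_i})\}$. Then $X_i\sim F$, and conditioning on $V$ gives
\begin{align*}
  \delta_n(v)=\mathbb{E}\bigl[\e^{-k_nV(1/v-1)}\bigr]
  =\frac{1}{1+k_n(1/v-1)},\quad v\in(0,1].
\end{align*}
With $r_n=k_n$, we get $D_n^r(u)\to1/(1-\log u)$, read as $0$ at $u=0$. By
Theorem~\ref{thm:types}, every nondegenerate limit in \eqref{eq:central} has
the form $1/(1-\log H)$ with $H\in\GEV$.

Now let $r_n\to\infty$ be any rate for which $D_n^r(\e^{-1})$ has a limit in
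$(0,1)$. Then $k_n(\e^{1/r_n}-1)$, and hence $k_n/r_n$, has a finite positive
limit. Thus $r_{\ceil{tn}}/r_n\to1$ for all $t>0$ and $n/r_n\to\infty$, so that
both \eqref{eq:rv} and $1/r_n=O(1/n)$ fail.
\end{example}

\section{Conclusion}\label{sec:conclusion}
The two main theorems of HHN follow from monotonicity, the bound
\eqref{eq:step} and the iid theorem. Under the hypotheses of
Theorem~\ref{thm:types}, dependence changes the normalizing constants and
distorts the limit, but it does not change the set of margins for which a limit
exists. The condition $r_n\to\infty$ has to stay, as HHN point out: if
$X_i=X_1$ for all $i$ and $r_n=1$, then $D(u)=u$, and any continuous $F$ is its
own limit.

\appendix
\section{An auxiliary result and its proof}\label{app:aux}
\begin{lemma}\label{lem:mono}
Let non-decreasing functions $f_n$ on $[0,1]$ converge pointwise to a
continuous function $f$, and let $u,u_1,u_2,\ldots\in[0,1]$. If $u_n\to u$,
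then $f_n(u_n)\to f(u)$. If $f$ is strictly increasing, the converse also
holds.
\end{lemma}
\begin{proof}
Let $u_n\to u$ and $\varepsilon>0$, and put $a=\max(u-\varepsilon,0)$,
$b=\min(u+\varepsilon,1)$. For large $n$, $f_n(a)\le f_n(u_n)\le f_n(b)$. Let
$n\to\infty$ and then $\varepsilon\to0$. Conversely, let $f_n(u_n)\to f(u)$. By
the first part, every subsequential limit $v$ of $(u_n)$ satisfies $f(v)=f(u)$,
so that $v=u$. As $[0,1]$ is compact, $u_n\to u$.
\end{proof}

\section{Proofs of the main results}\label{app:main}
Given $c_n>0$ and $d_n\in\IR$, put $H_n(x)=F^{r_n}(c_nx+d_n)$. By the
definition of $D_n^r$,
\begin{align}\label{eq:factor}
  \Prob(M_n\le c_nx+d_n)=D_n^r\{H_n(x)\}.
\end{align}
Both proofs use that $(y,p)\mapsto y^p$ is continuous on
$[0,1]\times(0,\infty)$, so that exponents tending to $1$ do not affect limits.

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Take $c_n=c^*_{\ceil{r_n}}$ and $d_n=d^*_{\ceil{r_n}}$. Since
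$r_n/\ceil{r_n}\to1$, \eqref{eq:mda} gives $H_n(x)\to H(x)$ for all $x\in\IR$.

(i) The limit \eqref{eq:transfer} follows from \eqref{eq:factor} and
Lemma~\ref{lem:mono}. The function $D$ inherits monotonicity and its values at
$0$ and $1$ from the $D_n^r$.

(ii) At $u\in\{0,1\}$ we have $D_n^r(u)=u=D(u)$. Let $D$ be continuous at
$u\in(0,1)$. As $H$ is continuous, and strictly increasing where $0<H<1$, there
is an $x$ with $H(y)<H(x)=u<H(z)$ for all $y<x<z$. For such $y,z$ and large
$n$, we have $H_n(y)<u<H_n(z)$, whence
\begin{align*}
  D_n^r\{H_n(y)\}\le D_n^r(u)\le D_n^r\{H_n(z)\}.
\end{align*}
If $y$ and $z$ are continuity points of $D\circ H$, the outer terms tend to
$D\{H(y)\}$ and $D\{H(z)\}$ by \eqref{eq:transfer} and \eqref{eq:factor}. Such
points are dense, and both limits tend to $D(u)$ as $y,z\to x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:types}]
The function $H=D^{-1}\circ G$ is a nondegenerate distribution function with
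the same continuity points as $G$. At any such point $x$, \eqref{eq:central}
and \eqref{eq:factor} give $D_n^r\{H_n(x)\}\to D\{H(x)\}$. By the converse part
of Lemma~\ref{lem:mono}, $H_n(x)\to H(x)$.

Next, \eqref{eq:step} with $v=\e^{-1/r_{n+1}}$ reads
\begin{align*}
  0\le D_n^r(\e^{-r_n/r_{n+1}})-D_{n+1}^r(\e^{-1})\le1-\e^{-1/r_{n+1}}.
\end{align*}
The right-hand side tends to $0$, so $D_n^r(\e^{-r_n/r_{n+1}})\to D(\e^{-1})$.
The converse part of Lemma~\ref{lem:mono} now gives $r_n/r_{n+1}\to1$.

For an integer $k>r_1$, let $n=n(k)$ be the first index with $r_n\ge k$. Then
$r_{n-1}<k\le r_n$, and $n\to\infty$ as $k\to\infty$, so $k/r_n\to1$. Hence, at
every continuity point $x$ of $H$,
\begin{align*}
  F^k(c_{n(k)}x+d_{n(k)})=\{H_{n(k)}(x)\}^{k/r_{n(k)}}\to H(x).
\end{align*}
Thus $F\in\MDA(H)$, and $H\in\GEV$ by the iid theorem.
\end{proof}

\section{Connections to the proofs of HHN}\label{app:compare}
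The identity \eqref{eq:factor}, the choice $H=D^{-1}\circ G$ and the
intermediate claim $H_n\to H$ all appear in HHN. The differences are as
follows.
\begin{enumerate}
\item HHN change exponents by means of explicit bounds on $\sup_u|u^a-u^b|$
  (their Lemma~A.3 and Corollaries~A.4 and~A.5), and pass to limits in
  compositions by their Lemmas~A.1 and~A.2. Such bounds matter for their
  convergence rates. For the limit theorems, continuity of $y^p$ and
  Lemma~\ref{lem:mono} suffice. With this replacement, our proof of
  Theorem~\ref{thm:transfer}~(i) follows their outline.
\item For the converse, HHN estimate $|D_n^r(u)-D_n^r\{H_n(x)\}|$ through the
  Lipschitz constant $n$ of $\delta_n$, which is where $1/r_n=O(1/n)$ comes
  from. Bracketing $u$ between $H_n(y)$ and $H_n(z)$ needs no estimate.
\item To obtain $H_n\to H$ in Theorem~\ref{thm:types}, HHN invert each $D_n^r$
  and show that the inverses converge uniformly. Lemma~\ref{lem:mono} inverts
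  only the limit, so $\delta_n$ need not be strictly increasing.
\item HHN then combine \eqref{eq:rv} with the convergence to types theorem to
  show that $H$ is max-stable, and finish with the iid theorem. We reach the
  hypothesis of the iid theorem directly, so this max-stability argument is not
  needed.
\end{enumerate}

\section{The iid theorem}\label{app:iid}
For completeness, we show that \eqref{eq:mda} with a nondegenerate $H$ implies
$H\in\GEV$. Nothing in this appendix is new. It follows the inverse function
method of \citet{dH}; see also \citet[Section~1.4]{LLR}.

Let $\Lambda(s)=\exp(-\e^{-s})$ and, for $s\in\IR$,
\begin{align*}
  U(s)=\inf\{x:F(x)\ge\Lambda(s)\},\qquad Q(s)=\inf\{x:H(x)\ge\Lambda(s)\}.
\end{align*}
The function $Q$ is non-decreasing, left-continuous and nonconstant. Put
$a_t=c^*_{\ceil{\e^t}}$, $b_t=d^*_{\ceil{\e^t}}$ and
$Q_t(s)=\{U(s+t)-b_t\}/a_t$. Then $Q_t(s)\le x$ if and only if
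$F^{\e^t}(a_tx+b_t)\ge\Lambda(s)$, and the left-hand side of the last
inequality tends to $H(x)$ as $t\to\infty$ if $H$ is continuous at $x$. If $Q$
is continuous at $s$ and $y<Q(s)<z$ are continuity points of $H$, then
$H(y)<\Lambda(s)<H(z)$, so $y<Q_t(s)\le z$ for large $t$. Hence
$Q_t(s)\to Q(s)$ outside a countable set $N$.

Fix $h\in\IR$. By definition,
\begin{align*}
  Q_t(s+h)=\frac{a_{t+h}}{a_t}\,Q_{t+h}(s)+\frac{b_{t+h}-b_t}{a_t}.
\end{align*}
Evaluating this at two points outside $N\cup(N-h)$ at which $Q$ differs shows
that both coefficients have finite limits $A(h)$ and $B(h)$ as $t\to\infty$.
Thus $Q(s+h)=A(h)Q(s)+B(h)$ outside a countable set, and by left-continuity for
all $s$. Subtracting the case $s=0$, we find that $q=Q-Q(0)$ satisfies
\begin{align}\label{eq:fe}
  q(s+h)=A(h)q(s)+q(h),\quad s,h\in\IR.
\end{align}
Exchanging $s$ and $h$ gives $\{A(h)-1\}q(s)=\{A(s)-1\}q(h)$. As $q$ is not
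identically zero, $A=1+\gamma q$ for a constant $\gamma$.

If $\gamma=0$, then $q$ is additive and monotone, so $q(s)=\sigma s$. If
$\gamma\ne0$, then \eqref{eq:fe} becomes $A(s+h)=A(s)A(h)$. As $A$ is monotone
and $A(0)=1$, it follows that $A(s)=\e^{\xi s}$, where $\xi\neq0$ because $q$
is nonconstant. Hence $q(s)=\sigma(\e^{\xi s}-1)/\xi$ with $\sigma=\xi/\gamma$.
In both cases $\sigma>0$, since $q$ is non-decreasing and nonconstant. With
$\mu=Q(0)$, and $\xi=0$ in the first case, $H$ therefore has the quantile
function of $H_{\xi,\mu,\sigma}$.\qed

\end{document}
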